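\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Vanishing dissipation in compressible MHD]
{The Vanishing Dissipation Limit of the Full Equations of Compressible
Magnetohydrodynamics with a perfectly conducting slip wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study viscous, resistive, heat-conducting compressible magnetohydrodynamics in
a smooth bounded domain of $\R^3$. The wall is perfectly conducting, thermally
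insulated and of Navier slip type. Given a smooth ideal flow, we prove that the
dissipative solutions with prepared data exist on the whole time interval of that
flow, remain bounded in the Lipschitz norm, and converge to it as the three
dissipation coefficients tend to zero. No relation between the coefficients is
assumed, and prepared data exist for every ideal flow. If $\delta$ is the sum of
the coefficients, the error is $O(\delta^{3/4})$ in $L^2$, $O(\delta^{1/2})$ in
$L^\infty$ and $O(\delta^{1/4})$ in $H^1$. These rates are sharp.
\end{abstract}

\maketitle

\section{Introduction}

A compressible, electrically conducting fluid with viscosity $\nu>0$, resistivity
$\eta>0$ and heat conductivity $\kappa>0$ is governed by the equations of
magnetohydrodynamics (MHD)
\begin{equation}\label{mhd}
\begin{aligned}
&D\rho+\rho\dv u=0,\\
&\rho Du+\nabla p-\curl B\times B=\nu\dv S(u),\\
&\partial_tB-\curl(u\times B)=\eta\Delta B,\qquad \dv B=0,\\
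&\rho c_vD\theta+\theta p_\theta\dv u=\kappa\Delta\theta+H.
\end{aligned}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$, the magnetic field $B$
and the temperature $\theta>0$. We have written
\begin{gather*}
D=\partial_t+u\cdot\nabla,\qquad S(u)=\nabla u+\nabla u^T+\lambda(\dv u)I_3,\\
H=\nu S(u):\nabla u+\eta|\curl B|^2,
\end{gather*}
where $\lambda\ge-2/3$ is a constant. The pressure $p$ and the specific heat
$c_v$ are smooth functions of $(\rho,\theta)\in(0,\infty)^2$, with $p_\rho>0$ and
$c_v>0$.

The fluid fills a bounded domain $\Omega\subset\R^3$ with smooth boundary
$\Gamma$ and outer normal $n$. On $\Gamma$ we impose
\begin{gather}
u\cdot n=0,\qquad B\cdot n=0,\label{bc1}\\
(S(u)n+\alpha u)\times n=0,\qquad \curl B\times n=0,\qquad
n\cdot\nabla\theta=0,\label{bc2}
\end{gather}
where the friction coefficient $\alpha$ is a smooth scalar or matrix function.
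Our subject is the limit
\[
\delta:=\nu+\eta+\kappa\to0 .
\]
The formal limit is the \emph{ideal problem}, that is \eqref{mhd} with
$\nu=\eta=\kappa=0$ and with the boundary conditions \eqref{bc1} alone. It is a
symmetric hyperbolic problem with characteristic boundary. Its local solvability
is due to Yanagisawa and Matsumura \cite{YM} and Secchi \cite{S95}; for the
general theory see Gu\`es \cite{G}. An ideal flow need not satisfy \eqref{bc2}, so
one expects three boundary layers, of widths $\sqrt\nu$, $\sqrt\eta$ and
$\sqrt\kappa$.

Without magnetic field, the limit under slip conditions is well understood. For
incompressible fluids, Iftimie and Sueur \cite{IS} described the layer, and
Masmoudi and Rousset \cite{MR} obtained uniform conormal and Lipschitz bounds.
Isentropic compressible fluids were treated by Wang and Williams \cite{WW},
Paddick \cite{P} and Wang, Xin and Yong \cite{WXY}, and heat-conducting ones by
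Y.~Wang \cite{W}. For incompressible MHD we refer to \cite{XXW,LZ}, and to Du and
Luo \cite{DL} for a curved perfectly conducting wall.

Less is known for compressible MHD. Cui, Li and Xie \cite{CLX1,CLX2} justify the
limit in a half-plane with no-slip condition, relying on a magnetic field
transversal to the wall. Gao, Wu and Xie \cite{GWX} let only the vertical
resistivity vanish, in a half-space. For a perfectly conducting no-slip wall and
$\nu=\eta$, Li, Tang and Tang \cite{LTT} give a criterion of Kato type, in which
uniform bounds on the solutions are hypotheses. We know of no earlier uniform
existence theorem for \eqref{mhd}--\eqref{bc2}.

The difficulty is that vorticity and density are coupled with the current at top
order. Already in the ideal problem this causes a loss of normal derivatives
\cite{OS}. In the dissipative problem only the total pressure $p+|B|^2/2$ is
nearly constant across the layers, so a magnetic layer carries a density layer
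with it. The normal derivatives then solve a system in which the matrix of the
time derivative does not commute with the diffusion matrix, and which is also
coupled by Alfv\'en waves along the wall. A Lipschitz bound cannot be drawn from
a scalar maximum principle.

In this paper we justify the limit for every smooth ideal flow, on its whole time
interval, in any smooth bounded domain and for arbitrary ratios of
$\nu,\eta,\kappa$. The magnetic field may be large and may vanish on the wall.

The main step is the uniform bound of Theorem \ref{th-uniform}, proved in
Sections 3 and 4. From the ideal theory, as presented by Secchi \cite{S24}, we
borrow the symmetric form with the total pressure as an unknown, and the control
of the normal components of $u$ and $B$ through the equations and Hardy's
inequality. These give a conormal estimate of the error. We then derive a system
for the normal derivatives which is linear in them, and in which a damping term
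replaces the acoustic operator. Here we use a modified vorticity vanishing on
$\Gamma$, as in \cite{MR}, and the damping of the normal pressure gradient,
familiar from the compressible Navier--Stokes equations \cite{P,WXY}. The
Lipschitz bound is obtained by an induction on the layers, from the thickest to
the thinnest. Each step is a weighted energy estimate for a symmetric subsystem.

In Section 5 we construct prepared data and derive the rates of convergence
(Theorem \ref{th-conv}). Their sharpness (Theorem \ref{th-sharp}) is shown in
Section 6.

\section{Formulation of the problem, notation and main results}

We fix a solution $(\rho^0,u^0,B^0,\theta^0)\in
C^\infty([0,T]\times\overline\Omega)$ of the ideal problem, with
$\rho^0,\theta^0>0$ and $T<\infty$.

To construct initial data we shall switch the dissipation on at a negative time.
By Seeley's extension in $t$ \cite{Se}, which is linear, we extend the ideal flow
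smoothly to some interval $[t_*,T]$, $t_*<0$, keeping $\rho^0,\theta^0>0$,
$\dv B^0=0$ and \eqref{bc1}. Let $F^0$ denote the left-hand sides of the four
evolution equations in \eqref{mhd}, evaluated on this extension. Then $F^0=0$ for
$t\ge0$, and its induction component is solenoidal and tangent to $\Gamma$.

Given $\chi\in C^\infty(\R;[0,1])$, put
\[
(\tilde u,\tilde B,\tilde\theta)=(u,B,\theta)-(1-\chi(t))(u^0,B^0,\theta^0).
\]
We call $(P_\chi)$ the problem \eqref{mhd}, \eqref{bc1} with right-hand sides
\[
(0,\ \nu\dv S(\tilde u),\ \eta\Delta\tilde B,\ \kappa\Delta\tilde\theta+\chi H)+F^0
\]
and with \eqref{bc2} imposed on $(\tilde u,\tilde B,\tilde\theta)$. For $\chi=1$
and $t\ge0$ this is the original problem.

Let $q=p+|B|^2/2$. Since $p_\rho>0$, we may take $U=(q,u,B,\theta)$ as the
unknown. Define symmetric matrices $A=A(U)>0$ and $\Lambda$ by
\begin{gather*}
AU'\cdot U'=\frac{(q'-B\cdot B'-p_\theta\theta')^2}{\rho p_\rho}
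+\rho|u'|^2+|B'|^2+\frac{\rho c_v}{\theta}\theta'^2,\\
\Lambda U'=(0,-B',-u',0),
\end{gather*}
and set
\[
L=L(U)=AD+\Lambda\,B\cdot\nabla,\qquad \cC U=(\dv u,\nabla q,0,0).
\]
The first component of $ADU$ equals $D\rho/\rho$. Hence $LU+\cC U$ is the
left-hand side of \eqref{mhd} multiplied by a smooth invertible matrix
$\Sigma(U)$. The error
\[
V=U-U^0=(Q,v,b,\Theta)
\]
of a solution of $(P_\chi)$ therefore satisfies
\begin{equation}\label{eqV}
LV+\cC V=\big(0,\ \nu\dv S(\tilde u),\ \eta\Delta\tilde B,\
\theta^{-1}(\kappa\Delta\tilde\theta+\chi H)\big)+G .
\end{equation}
Here $(\tilde u,\tilde B,\tilde\theta)=(v,b,\Theta)+\chi(u^0,B^0,\theta^0)$, and
\[
G=(L(U^0)-L(U))U^0+(\Sigma(U)-\Sigma(U^0))F^0
\]
is a smooth function of $(t,x,V)$ that vanishes at $V=0$.

We turn to the norms. Let $d\in C^\infty(\overline\Omega)$ be positive in
$\Omega$ and equal to the distance to $\Gamma$ near $\Gamma$. Extend the normal by
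$n=-\nabla d$, extend $\alpha$ smoothly, and set
\[
N=n\cdot\nabla,\qquad Z_0=\partial_t,\qquad Z_a=\partial_a-n_aN\ \ (a=1,2,3),
\qquad Z_4=dN .
\]
We write $Z^I$ for a product of $|I|$ of these conormal fields. The symbol $P_j$
stands for any linear combination of the $Z^I$, $|I|\le j$, with smooth matrix
coefficients independent of $\nu,\eta,\kappa$. With $\|\cdot\|$ the norm of
$L^2(\Omega)$, we define at each time
\[
\|f\|_j^2=\sum_{|I|\le j}\|Z^If\|^2,\qquad
|f|_j=\sum_{|I|\le j}\|Z^If\|_{L^\infty(\Omega)},
\]
\[
\cN_j(t)=\delta^{-3/4}\|V(t)\|_j+\delta^{-1/4}\|\nabla V(t)\|_j+|\nabla V(t)|_j .
\]
At the initial time, time derivatives are computed from the equations. Initial
data are called \emph{compatible} if they are smooth, $\rho,\theta>0$ on
$\overline\Omega$, $\dv B=0$, and the boundary conditions and all their time
derivatives hold at the initial time.

For fixed coefficients the local theory is classical, and we recall its proof in
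Appendix B.

\begin{theorem}[Existence]\label{th-local}
Fix $\nu,\eta,\kappa>0$. For compatible data given at $t_0\in[t_*,T)$, problem
$(P_\chi)$ has a unique smooth solution for a short time. Suppose that a smooth
solution on $[t_0,t_1)$, $t_1\le T$, is bounded together with its first
derivatives and with $1/\rho$, $1/\theta$. Then it is smooth up to $t_1$, and it
continues beyond $t_1$ if $t_1<T$.
\end{theorem}

Our results on the limit $\delta\to0$ are the following.

\begin{theorem}[Uniform boundedness]\label{th-uniform}
Let $k\ge24$ be an integer and $K\ge1$. There are $\delta_0>0$ and $C$ such that
the following holds for all $\nu,\eta,\kappa>0$ with $\delta\le\delta_0$. If
compatible initial data satisfy
\begin{equation}\label{data}
\cN_{2k}(0)\le K,
\end{equation}
then the solution of \eqref{mhd}--\eqref{bc2} is smooth on
$[0,T]\times\overline\Omega$, and
\begin{equation}\label{uniform}
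\sup_{0\le t\le T}\cN_k(t)\le C .
\end{equation}
\end{theorem}

\begin{theorem}[Convergence]\label{th-conv}
For every $k\ge24$ there is $K$ such that compatible data satisfying
\eqref{data} exist for all $\nu,\eta,\kappa>0$ with $\delta$ small enough. For
every solution given by Theorem \ref{th-uniform}, the difference
$E=(\rho,u,B,\theta)-(\rho^0,u^0,B^0,\theta^0)$ satisfies
\begin{equation}\label{rates}
\|E(t)\|_{L^r}\le C\delta^{\frac12+\frac1{2r}},\qquad
\|\nabla E(t)\|_{L^r}\le C\delta^{\frac1{2r}}
\end{equation}
for $0\le t\le T$ and $2\le r\le\infty$.
\end{theorem}

We associate the three conditions in \eqref{bc2} with $\nu$, $\eta$ and $\kappa$,
in this order.

\begin{theorem}[Sharpness]\label{th-sharp}
Fix $t\in[0,T]$. Suppose that at this time the ideal flow violates, somewhere on
$\Gamma$, the condition associated with the largest of $\nu,\eta,\kappa$. Then
there is $c>0$ such that, for small $\delta$, every solution given by Theorem
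\ref{th-uniform} satisfies
\[
\|E(t)\|_{L^r}\ge c\,\delta^{\frac12+\frac1{2r}},\qquad
\|\nabla E(t)\|_{L^r}\ge c\,\delta^{\frac1{2r}},\qquad 2\le r\le\infty .
\]
\end{theorem}

\begin{remark}
(i) Condition \eqref{data} allows layers of exactly the size that the boundary
conditions force. It asks more than the hypotheses of the short-time results
\cite{MR,WXY,W,DL}, where the data have limited regularity and need not be close
to a given ideal flow. We have not tried to lower the number $24$.

(ii) The choice $U(0)=U^0(0)$ is admissible if, near $\Gamma$ and at $t=0$, one
has $u^0=0$, $\curl B^0=0$ and $\rho^0,\theta^0$ constant. Indeed
$\partial_t^jV(0)$ then vanishes near $\Gamma$ and is $O(\delta)$ in
$C^\infty(\overline\Omega)$.

(iii) Let $\Omega$ be the unit ball, $p=\rho\theta$, and $\alpha\ge0$ a scalar.
Then
\[
\theta^0=1/\rho^0=1+x_1^2+x_2^2,\qquad B^0=(-x_2,x_1,0),\qquad
u^0=\sqrt{2\theta^0}\,B^0
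\]
is a steady ideal flow violating all three conditions \eqref{bc2}. So the rates
\eqref{rates} cannot be improved in any regime of the coefficients.
\end{remark}

\section{Proof of the a priori estimates}

Let $k\ge24$ and $m=2k$. In this section $U$ is a smooth solution of $(P_\chi)$
on $[t_0,t_1]\subset[t_*,T]$, with $\cN_m(t_0)\le K$. We assume that, for some
$M\ge1$,
\begin{equation}\label{boot}
|V|_{m-6}\le\delta^{1/4},\qquad |\nabla V|_k\le M\qquad\text{on }[t_0,t_1].
\end{equation}
Constants $C$ may depend on $k$, $K$, $\chi$, the ideal flow, $\Omega$, $\alpha$
and the constitutive laws. They do not depend on $M$, $t_1$, $\nu$, $\eta$,
$\kappa$. Constants $C_M$ may depend on $M$ as well. We always take $\delta$
small enough in terms of $M$. The rules of Appendix A are used throughout.

Set
\[
V^\sharp=(v\cdot n/d,\ b\cdot n/d),\qquad X=(V,Z_0V,\dots,Z_4V,V^\sharp).
\]
By $h(X)$ we denote any smooth function of $(t,x,X)$ that is independent of
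$\nu,\eta,\kappa$ and vanishes at $X=0$. From \eqref{tangent},
\begin{equation}\label{Lco}
L=\sum_{i=0}^4A_iZ_i,
\end{equation}
where the $A_i$ are smooth functions of $(t,x,V,V^\sharp)$ and only $A_4$ depends
on $V^\sharp$. Thus $LV=h(X)$. The first row of \eqref{eqV}, the constraint
$\dv b=0$ and \eqref{conormal} now give
\begin{equation}\label{nonchar}
\dv v=h(X),\qquad n\cdot Nv=h(X),\qquad n\cdot Nb=P_1b .
\end{equation}
Let $\cT v=\curl v\times n$. Its components are $Nv_a-n\cdot\partial_av$, and
hence
\begin{equation}\label{NT}
Nv=\cT v+h(X),\qquad Nb=\cT b+P_1b .
\end{equation}

\begin{lemma}\label{lem-X}
We have $|X|_{m-7}\le C\delta^{1/4}$, and $\|X\|_j\le C\|V\|_{j+1}$ for
$j\le m-1$. Every $h(X)$ satisfies the same bounds.
\end{lemma}

\begin{proof}
For $b\cdot n/d$, use \eqref{nonchar} and Hardy's inequality \eqref{hardy}. Let
$f=v\cdot n/d$. The first row of \eqref{eqV} can be written
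\[
N(v\cdot n)=h_0+fh_1,
\]
where $h_0,h_1$ are smooth functions of $(t,x,V,ZV)$ vanishing at $(V,ZV)=0$. By
\eqref{hardy}, \eqref{boot} and \eqref{product},
\[
|f|_{m-7}\le C\delta^{1/4}(1+|f|_{m-7}),\qquad
\|f\|_j\le C(1+|f|_k)\|V\|_{j+1}+C\delta^{1/4}\|f\|_j .
\]
Absorbing the small terms gives the bounds for $X$. Those for $h(X)$ follow from
the chain rule.
\end{proof}

Put
\[
F_1=(\nu\nabla v,\ \eta\nabla b,\ \kappa\nabla\Theta),\qquad
F_2=(\nu\, n\times\Delta v,\ \eta\Delta b,\ \kappa\Delta\Theta),
\]
\[
\cD_j=\nu\|\nabla v\|_j^2+\eta\|\nabla b\|_j^2+\kappa\|\nabla\Theta\|_j^2,
\qquad \cD_{-1}=0 .
\]
Then $\|F_1\|_j^2\le\delta\cD_j$. In a derivative of $H$ of order $j\le m$, one
of the two factors carries at most $k$ derivatives. Therefore
\begin{equation}\label{heat}
\|H\|_j\le C_M(\delta+\|F_1\|_j),\qquad |H|_j\le C_M(\delta+|F_1|_j).
\end{equation}

\begin{lemma}\label{lem-co}
For $t\in[t_0,t_1]$,
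\begin{equation}\label{co}
\|V(t)\|_m^2+\int_{t_0}^t\cD_m\,ds\le C_M\delta^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Weak formulation.} Call $\Phi=(\varphi_0,\varphi,\psi,\vartheta)$ tangent
if $\varphi\cdot n=\psi\cdot n=0$ on $\Gamma$. Write
$\cD[\Phi]=\nu\|\nabla\varphi\|^2+\eta\|\nabla\psi\|^2+\kappa\|\nabla\vartheta\|^2$
and
\begin{multline*}
a(V,\Phi)=\nu\int_\Omega S(v):\nabla\varphi+\nu\int_\Gamma\alpha v\cdot\varphi\\
+\eta\int_\Omega(\curl b\cdot\curl\psi+\dv b\dv\psi)
+\kappa\int_\Omega\frac{\nabla\Theta\cdot\nabla\vartheta}{\theta^0}.
\end{multline*}
For a tangent vector field $\varphi$, two integrations by parts give
\[
\int_\Omega\sum_{a,c}\partial_a\varphi_c\,\partial_c\varphi_a
=\|\dv\varphi\|^2+O(\|\varphi\|^2_{L^2(\Gamma)}).
\]
With the trace inequality
$\|f\|^2_{L^2(\Gamma)}\le C\|f\|\,\|f\|_{H^1}$, we obtain for tangent $\Phi$
\begin{equation}\label{garding}
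a(\Phi,\Phi)\ge c\,\cD[\Phi]-C\delta\|\Phi\|^2 .
\end{equation}
By \eqref{eqV} and the boundary conditions, every tangent $\Phi$ satisfies
\begin{equation}\label{weak}
(LV+\cC V,\Phi)+a(V+\chi U^0,\Phi)
=(G,\Phi)+(H_0,\vartheta)+\kappa(H_1,\nabla\vartheta),
\end{equation}
where
\[
H_0=\kappa\theta^{-2}\nabla\theta\cdot\nabla\tilde\theta+\chi\theta^{-1}H,
\qquad H_1=(1/\theta^0-1/\theta)\nabla\tilde\theta .
\]
Counting derivatives as in \eqref{heat}, we have for $j\le m$
\begin{equation}\label{sources}
\begin{gathered}
\|G\|_j\le C\|V\|_j,\qquad
\|H_0\|_j\le C_M\big(\delta+\|V\|_j+(\delta\cD_j)^{1/2}\big),\\
\|H_1\|_j\le C\delta^{1/4}\|\nabla\Theta\|_j+C_M\|V\|_j .
\end{gathered}
\end{equation}

\emph{Differentiation.} Let $\hat Z_i$ act as $Z_i$ on the two scalar components,
and on the two vector components by
\[
\hat Z_i\varphi=Z_i\varphi+(Z_in\cdot\varphi)n-(n\cdot\varphi)Z_in .
\]
Near $\Gamma$, where $|n|=1$, we have
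\begin{equation}\label{hatZ}
n\cdot\hat Z_i\varphi=Z_i(n\cdot\varphi),\qquad \hat Z_i(fn)=nZ_if .
\end{equation}
For $i\ge1$ the adjoint of $\hat Z_i$ is $-\hat Z_i-\dv Z_i$, with no boundary
term. So both $\hat Z_i$ and its adjoint preserve tangency.

Fix $|I|=j\le m$. Write $\hat Z^I=\partial_t^lP$, with $P$ a product of spatial
fields, and $V_I=\hat Z^IV=(Q_I,v_I,b_I,\Theta_I)$. We differentiate \eqref{weak}
$l$ times in $t$ for fixed $\Phi$, and then choose $\Phi=P^*V_I$. Let us estimate
the resulting terms. Below $\beta>0$ is a small number, fixed at the end.

\emph{Dissipative terms.} By the divergence theorem, $a$ is a sum of three forms
with the factors $\nu,\eta,\kappa$. Each is an integral over $\Omega$ of products
of derivatives of order at most one, with smooth coefficients. Moving one
$\hat Z_i$ from one argument to the other, or differentiating the coefficients in
time, produces another form of this kind. Hence the contribution of $V$ is
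$a(V_I,V_I)$, up to an error bounded by
\[
C(\cD_{j-1}+\delta\|V\|_j^2)^{1/2}(\cD_j+\delta\|V\|_j^2)^{1/2}.
\]
In the contribution of $\chi U^0$ we move all derivatives onto this smooth
function. The viscous part is then bounded by
\[
C\nu\big(\|v_I\|+\|v_I\|^{1/2}\|\nabla v_I\|^{1/2}\big)
\le\beta\nu\|\nabla v_I\|^2+C_\beta(\|v_I\|^2+\nu^{3/2}),
\]
and the other two parts are treated in the same way. The right-hand side of
\eqref{weak} contributes at most
\[
C(\|G\|_j+\|H_0\|_j)\|V_I\|+C\kappa\|H_1\|_j\|\Theta_I\|_{H^1},
\]
to which we apply \eqref{sources}.

\emph{Transport terms.} Since $u$ and $B$ are tangent, $\dv B=0$, and $DA$,
$\dv u$ are bounded,
\[
(LV_I,V_I)=\frac12\frac{d}{dt}(AV_I,V_I)+O(\|V_I\|^2).
\]
By \eqref{Lco}, each term of $[\hat Z^I,L]V$ is a bounded function times a
product of one conormal derivative of $V$ and possibly further conormal
derivatives of $(V,V^\sharp)$. Each factor has order at most $j$, and the total
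order is at most $j+1$. All factors but one of highest order are therefore
bounded in $L^\infty$. By Lemma \ref{lem-X} the term is $O(\|V\|_j)$ in $L^2$,
unless it contains $Z^IV^\sharp$. That factor occurs only multiplied by
$Z_4V=dNV$. As the functions $Z_id/d$ are smooth,
\[
\big\||Z^IV^\sharp|\,|Z_4V|\big\|\le CM\|dZ^IV^\sharp\|\le CM\|V\|_j .
\]
Thus $\|[\hat Z^I,L]V\|\le C_M\|V\|_j$.

\emph{Acoustic terms.} Tangency gives $(\cC V_I,V_I)=0$. From \eqref{hatZ} and
\eqref{commut},
\begin{align*}
Z^I\dv v-\dv v_I&=P_{j-1}N(v\cdot n)+P_jv,\\
\hat Z^I\nabla Q-\nabla Q_I&=nP_{j-1}NQ+P_jQ,
\end{align*}
where the $P_{j-1}$ are scalar. The first line is $O(\|V\|_j)$ in $L^2$ by
\eqref{nonchar}. In the second we insert the normal component of the momentum
equation,
\begin{equation}\label{NQ}
NQ=\nu\,n\cdot\dv S(v)+\nu\chi\,n\cdot\dv S(u^0)+h(X),
\end{equation}
and integrate the first term by parts once. No boundary term appears, because
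$n\cdot v_I=0$ on $\Gamma$. This gives
\[
|(P_{j-1}NQ,n\cdot v_I)|\le C\nu\|\nabla v\|_{j-1}\|v_I\|_{H^1}
+C(\delta+\|V\|_j)\|v_I\| .
\]

\emph{Conclusion.} We sum over $|I|=j$ and use \eqref{garding}, noting that
$\hat Z^I-Z^I$ has order less than $j$. For $\beta$ and $\delta$ small,
\[
\frac d{dt}\sum_{|I|=j}(AV_I,V_I)+c\,\cD_j
\le C_M\big(\|V\|_j^2+\cD_{j-1}+\delta^{3/2}\big).
\]
Gronwall's inequality and induction on $j$ yield \eqref{co}.
\end{proof}

The equations now control second derivatives, provided each is multiplied by its
own dissipation coefficient.

\begin{lemma}\label{lem-F}
On $[t_0,t_1]$,
\begin{gather}
\|F_1\|_{m-1}\le C_M\delta^{5/4},\qquad \|F_2\|_{m-2}\le C_M\delta^{3/4},
\label{FL2}\\
|F_1|_{m-7}\le C_M\delta,\qquad |F_2|_{m-8}\le C_M\delta^{1/4}.\label{Fsup}
\end{gather}
\end{lemma}

\begin{proof}
We have $\frac d{dt}\cD_{m-1}\le2\cD_m$ and
$\cD_{m-1}(t_0)\le K^2\delta^{3/2}$. So \eqref{co} gives
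$\cD_{m-1}\le C_M\delta^{3/2}$, and the first bound follows. Next,
$\dv S(v)=\Delta v+(1+\lambda)\nabla\dv v$, and $n\times\nabla$ is conormal. Hence
\eqref{eqV} implies
\begin{equation}\label{F2}
F_2=h(X)+P_1F_1-(0,0,\chi H)+O(\delta),
\end{equation}
where the last term is $O(\delta)$ in $C^\infty$. With \eqref{heat} this proves
\eqref{FL2}.

Let $F'=(\nu\curl v,\eta\nabla b,\kappa\nabla\Theta)$. By \eqref{second},
\begin{equation}\label{gradF}
\nabla F'=P_0F_2+P_1F_1 .
\end{equation}
So \eqref{agmon} and \eqref{FL2} give $|F'|_{m-4}\le C_M\delta$. By \eqref{NT},
$\nabla v=P_0\curl v+h(X)$, and the first bound in \eqref{Fsup} follows. The
second comes from \eqref{F2}.
\end{proof}

Write $(\eps_1,\eps_2,\eps_3)=(\nu,\eta,\kappa)$ and
$\ell_i=e^{-d/\sqrt{\eps_i}}$. Since $|Z^Id|\le Cd$, we have
$|\ell_i|_m\le C$ and $\|\ell_i\|_m\le C\eps_i^{1/4}$. We collect the quantities
already under control in one vector,
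\[
W=\Big(\big(Z^I(X,F_1,F_2,\ell_1,\ell_2,\ell_3)\big)_{|I|\le2},\
\sqrt\nu,\ \sqrt\eta,\ \sqrt\kappa\Big).
\]
By Lemmas \ref{lem-X}--\ref{lem-F},
\begin{equation}\label{W}
\|W\|_{m-4}\le C_M\delta^{1/4},\qquad |W|_{m-10}\le C .
\end{equation}
The second constant is independent of $M$, because each $C_M$ in \eqref{Fsup}
comes with a positive power of $\delta$. From now on $g$ denotes any smooth matrix
function of $(t,x,W)$ that does not otherwise depend on $\nu,\eta,\kappa$.

Let $\Pi\varphi=-n\times(n\times\varphi)$ and $R=\Pi(2\nabla n-\alpha)\Pi$. For a
tangent field $\varphi$, tangential differentiation of $\varphi\cdot n=0$ gives
on $\Gamma$
\begin{equation}\label{robin}
\cT\varphi=\Pi N\varphi+(\nabla n)\varphi,\qquad
\cT\varphi-R\varphi=\Pi(S(\varphi)n+\alpha\varphi).
\end{equation}
With $\sigma=2+\lambda>0$, we define $Y=(\zeta,w_1,w_2,w_3)$ by
\begin{align*}
\zeta&=\sigma\nu N\dv v, & w_1&=\cT v-Rv+\chi\ell_1(\cT u^0-Ru^0),\\
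w_2&=\cT b+\chi\ell_2\cT B^0, & w_3&=N\Theta+\chi\ell_3N\theta^0 .
\end{align*}
The boundary conditions of $(P_\chi)$ give $w_1=w_2=0$ and $w_3=0$ on $\Gamma$.

\begin{lemma}\label{lem-Y}
We have $Y=NV+gW$ and $\nabla V=P_0Y+gW$. Moreover
\begin{gather}
LY+\Big(\frac{\zeta}{\sigma\nu},\ -\nu\Delta w_1,\ -\eta\Delta w_2,\
-\frac\kappa\theta\Delta w_3\Big)=gY+gW,\label{eqY}\\
\eps_i\nabla w_i=gW,\qquad
\eps_i\nabla^2w_i=gY+\sum_{l=0}^4gZ_lY+gW.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\dv S(v)=\sigma\nabla\dv v-\curl\curl v$, and $n\cdot\curl$ is conormal.
So \eqref{NQ} and \eqref{NT} give
\begin{equation}\label{NVY}
NV-Y=h(X)+P_1F_1+P_0(\nu,\ell_1,\ell_2,\ell_3).
\end{equation}
This proves the first two assertions.

Write $f\simeq f'$ if $f-f'=g\nabla V+gW$, or equivalently $f-f'=gY+gW$. By
\eqref{Lco} and \eqref{NVY}, $L(NV)\simeq LY$. For a spatial derivative
$\partial$,
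\[
\partial(LV)-L\partial V=(\partial A)DV+A(\partial u\cdot\nabla)V
+\Lambda(\partial B\cdot\nabla)V .
\]
Here $DV=h(X)$, and
\[
\partial u\cdot\nabla V=\sum_{a=1}^3\partial u_a\,Z_aV+(n\cdot\partial u)NV .
\]
By \eqref{nonchar}, $n\cdot\partial_au=n\cdot Z_au+n_a\,n\cdot Nu$ is a smooth
function of $(t,x,X)$. The same holds for $B$. Thus the commutator contains no
product of two uncontrolled normal derivatives, and it is $\simeq0$. It follows
that
\begin{equation}\label{NL}
N(LV)\simeq LY,\qquad
\cT(\rho Dv-B\cdot\nabla b)\simeq\rho Dw_1-B\cdot\nabla w_2,\qquad
\nabla G\simeq0 .
\end{equation}

We apply $N$ to the first and third rows of \eqref{eqV}, and $\cT$ to the second.
We multiply the fourth by $\theta$, apply $N$, and divide by $\theta$. The extra
term containing $N\theta$ is multiplied by some $h(X)$, so it is $\simeq0$. In the
first row, $N\dv v=\zeta/(\sigma\nu)$. In the second, $\cT$ annihilates both
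$\nabla Q$ and $\nabla\dv v$. By \eqref{gradF} and \eqref{NT},
\[
\nu\cT\Delta v\simeq\nu\Delta\cT v,\qquad
\eta N\Delta b\simeq\eta\Delta\cT b,\qquad
\kappa N\Delta\Theta\simeq\kappa\Delta N\Theta .
\]
Since $Rv$ depends only on $n\times v$, we have
$\nu\Delta(Rv)=P_0F_2+P_0F_1+\nu P_0v\simeq0$. Also
$\eps_i\Delta(\ell_if)\simeq0$ for every fixed smooth $f$. Hence the three
expressions above are $\simeq\eps_i\Delta w_i$. The dissipative terms of $U^0$
are $\simeq0$.

There remains
\[
NH=2\nu S(u):N\nabla u+2\eta\curl B\cdot N\curl B .
\]
The magnetic part is $\simeq0$ by \eqref{gradF}. For the viscous part we use
\eqref{second} and the identities
\[
|n|^2\Delta v=n(n\cdot\Delta v)-n\times(n\times\Delta v),\qquad
\nu\,n\cdot\Delta v=\zeta/\sigma+P_1F_1 .
\]
They give $\nu N\nabla v=\sigma^{-1}\zeta\,n\otimes n+gW$. By \eqref{nonchar},
$n\cdot S(u)n$ is a smooth function of $(t,x,X)$. So $NH\simeq0$, and \eqref{eqY}
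is proved.

Finally, by \eqref{gradF} and the definition of $w_i$, both $\eps_i\nabla w_i$ and
its first conormal derivatives have the form $gW$. Then \eqref{second} gives
$\eps_i\nabla^2w_i=n\otimes n\,\eps_i\Delta w_i+gW$. Substituting
$\eps_i\Delta w_i$ from \eqref{eqY} proves \eqref{w2}.
\end{proof}

\begin{lemma}\label{lem-lip}
On $[t_0,t_1]$,
\[
\|\nabla V\|_{m-4}\le C_M\delta^{1/4},\qquad |\nabla V|_k\le C_*,
\]
where $C_*$ does not depend on $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-Y} and \eqref{W}, it is enough to prove these bounds for $Y$.

\emph{The differentiated system.} The function $Y_I=Z^IY$ solves \eqref{eqY} with
a new right-hand side $\cF_I$, and its blocks $w_{i,I}$ vanish on $\Gamma$. The
damping term commutes with $Z^I$. We express the commutators with the diffusion
terms by \eqref{commut} and \eqref{w2}. Then each term of $\cF_I$ is a product of
a function $g$, of some derivatives $Z^{I'}W$, and of one factor $Z^JY$ or
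$Z^JW$. Each factor has order at most $|I|$, and the total order is at most
$|I|+1$.

For $|I|\le m-10$, \eqref{W} and \eqref{w2} therefore give the pointwise bounds
\begin{equation}\label{point}
|\cF_I|\le C\Big(1+\sum_{|J|\le|I|}|Y_J|\Big),\qquad
\eps_i|\nabla^2w_{i,I}|\le C\Big(1+\sum_{|J|\le|I|+1}|Y_J|\Big).
\end{equation}
For $|I|\le m-4$, if a factor $Z^{I'}W$ has order above $m-10$, then the other
factors have order at most $6$. Since $|Y|_6\le CM$, we get
\begin{equation}\label{FIL2}
\|\cF_I\|\le C\|Y\|_{m-4}+C_M\delta^{1/4}.
\end{equation}

\emph{A weighted inequality.} Let $Y'$ consist of $\zeta$ and some of the blocks
$w_i$, and let $Y''$ consist of the remaining blocks. The corresponding principal
submatrices $A'$, $\Lambda'$ are symmetric, and $A'$ is uniformly positive. Let
$\phi>0$ be a function of $d$ such that
\begin{equation}\label{weight}
d\,|\phi'(d)|\le2\phi(d),\qquad
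\sqrt{\eps_i}\,|\phi'(d)|\le2\phi(d)\quad\text{for each $w_i$ in $Y'$}.
\end{equation}
As $|u\cdot n|+|B\cdot n|\le Cd$, we have $|D\phi|+|B\cdot\nabla\phi|\le C\phi$.

Multiply the equations for $Y_I'$ by $\phi Y_I'$ and integrate. The damping term
is nonnegative. For the diffusion terms, with $\mu=1$ or $\mu=1/\theta$,
\[
-\eps_i\int_\Omega\phi\mu\,w_{i,I}\cdot\Delta w_{i,I}
\ge-\frac{\eps_i}4\int_\Omega\frac{|\nabla(\phi\mu)|^2}{\phi\mu}|w_{i,I}|^2
\ge-C\int_\Omega\phi|w_{i,I}|^2 .
\]
Here we used \eqref{weight} and $\kappa|\nabla\theta|^2\le C_M\delta\le1$. The
coupling with $Y''$ through $L$ is conormal, by \eqref{Lco}. Hence
\begin{equation}\label{weighted}
\frac d{dt}\int_\Omega\phi A'Y_I'\cdot Y_I'
\le C\int_\Omega\phi\Big(|Y_I'|^2+|\cF_I|^2+\sum_{l=0}^4|Z_lY_I''|^2\Big).
\end{equation}
Take $Y'=Y$ and $\phi=1$, and sum over $|I|\le m-4$. By \eqref{FIL2} and
Gronwall's inequality, $\|Y\|_{m-4}\le C_M\delta^{1/4}$.

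\emph{Induction on the layers.} Rename the blocks $w_i$ as $Y^1,Y^2,Y^3$, so that
their coefficients satisfy $e_1\ge e_2\ge e_3$. Put $Y^4=\zeta$ and $e_4=0$. Let
\[
j_r=k+18-4r,\qquad r=1,\dots,4 .
\]
Since $k\ge24$, we have $j_r\le k+14\le m-10$. We show successively that
\begin{equation}\label{induct}
|Y^r|_{j_r-3}\le C\quad(r=1,2,3),\qquad |Y^4|_k\le C .
\end{equation}

Assume this for the blocks preceding $Y^r$, and take $Y'=(Y^r,\dots,Y^4)$. Then
$|Y''|_{j_r+1}\le C$, because $j_r+1=j_{r-1}-3$. For $r=1$ there is no $Y''$. We
use the weights
\begin{equation}\label{phic}
\phi_c=c^{-1}(1+d/c)^{-2},\qquad 0<c\le1 .
\end{equation}
They satisfy $\int_\Omega\phi_c\le C$, and they satisfy \eqref{weight} when
$c^2\ge e_r$. Initially $|Y(t_0)|_{j_r}\le C$. We sum \eqref{weighted} over
$|I|\le j_r$ and apply \eqref{point} and Gronwall's inequality. Together with the
bound on $Y''$, this gives
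\begin{equation}\label{morrey}
\sum_{|I|\le j_r}\int_\Omega\phi_c|Y_I|^2\le C\qquad
\text{for all $c\in(0,1]$ with }c^2\ge e_r .
\end{equation}

Let $r\le3$ and $|I|\le j_r-3$. By \eqref{outer}, $Y^r_I$ is bounded in the region
$d\ge\sqrt{e_r}$. In the region $d\le\sqrt{e_r}$ we apply \eqref{inner} with
$c=\sqrt{e_r}$. Its right-hand side is bounded, by the second inequality in
\eqref{point} and by \eqref{morrey}.

For $r=4$, \eqref{morrey} holds for every $c\in(0,1]$. Then \eqref{outer} alone
gives $|Y^4|_k\le C$, since $j_4=k+2$. This proves \eqref{induct}. No constant in
this induction depends on $M$.
\end{proof}

\section{Proof of Theorem \ref{th-uniform}}

We prove the statement more generally for $(P_\chi)$, with any initial time
$t_0\in[t_*,T)$ and $\cN_m(t_0)\le K$. Choose $M=2\max(C_*,K)$, and then
$\delta_0$ small. By \eqref{agmon},
\[
|V(t_0)|_{m-6}\le CK\delta^{1/2},
\]
so both inequalities in \eqref{boot} are strict at $t_0$. On any interval
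$[t_0,t_1]$ where they hold, Lemmas \ref{lem-co} and \ref{lem-lip} and
\eqref{agmon} give
\[
|V|_{m-6}\le C_M\delta^{1/2}\le\tfrac12\delta^{1/4},\qquad
|\nabla V|_k\le\tfrac12M .
\]
By continuity, \eqref{boot} holds as long as the solution is smooth.

These bounds keep $U$ close to $U^0$ and its first derivatives bounded. By
Theorem \ref{th-local} the solution is smooth up to $T$. Since $M$ is now fixed,
\eqref{uniform} follows from Lemmas \ref{lem-co} and \ref{lem-lip}. \qed

\section{Proof of Theorem \ref{th-conv}}

Choose $\chi$ with $\chi=0$ for $t\le t_*/2$ and $\chi=1$ for $t\ge t_*/4$. On
$[t_*,t_*/2]$ the function $U^0$ solves $(P_\chi)$. Hence the data $U^0(t_*)$ are
compatible, and $\cN_j(t_*)=0$ for every $j$.

Apply Section 4 with $t_0=t_*$ and with $2k$ in place of $k$. For all small
$\delta$ we obtain a smooth solution on $[t_*,T]$ such that $\cN_{2k}\le K$, with
$K$ independent of $\nu,\eta,\kappa$. For $t\ge0$ it solves
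\eqref{mhd}--\eqref{bc2}. Its values at $t=0$ are therefore compatible data
satisfying \eqref{data}.

For any solution given by Theorem \ref{th-uniform}, \eqref{uniform} and
\eqref{agmon} yield
\[
\|V\|\le C\delta^{3/4},\quad \|V\|_{L^\infty}\le C\delta^{1/2},\quad
\|\nabla V\|\le C\delta^{1/4},\quad \|\nabla V\|_{L^\infty}\le C .
\]
The same bounds hold for $E$, which is a smooth function of $(t,x,V)$ vanishing
at $V=0$. H\"older's inequality gives \eqref{rates}. \qed

\section{Proof of Theorem \ref{th-sharp}}

Let $\eps\ge\delta/3$ be the largest coefficient, and let $f$ be $n\times v$, $b$
or $\Theta$ accordingly. In a collar $\mathcal O$ of $\Gamma$ we have $Nn=0$, and
\eqref{second} gives $\eps N^2f=P_0F_2+P_1F_1$. By \eqref{FL2},
\begin{equation}\label{N2}
\|N^2f\|_{L^2(\mathcal O)}\le C\delta^{-1/4}.
\end{equation}

On $\Gamma$ the boundary conditions read
\[
\cT v-Rv=-(\cT u^0-Ru^0),\qquad \cT b=-\cT B^0,\qquad N\Theta=-N\theta^0 .
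\]
By hypothesis, the relevant right-hand side is a fixed nonzero function. Using
\eqref{robin} and $\|V\|_{L^\infty}\le C\delta^{1/2}$, we find
$\|Nf\|_{L^2(\Gamma)}\ge c_0>0$ for small $\delta$.

A smooth function $F$ on $[0,s]$ satisfies, by scaling from $s=1$,
\[
|F'(0)|^2\le C\min\Big(s^{-3}\int_0^s|F|^2,\ s^{-1}\int_0^s|F'|^2\Big)
+Cs\int_0^s|F''|^2 .
\]
We apply this to $f$ along each inner normal, with $s=c_1\delta^{1/2}$, and
integrate over $\Gamma$. By \eqref{N2}, the last term is at most $c_0^2/2$ when
$c_1$ is small. Since $|f|\le|E|$ and $|Nf|\le|\nabla E|$ in $\mathcal O$,
\[
\int_{\{d<s\}}|E|^2\ge cs^3,\qquad \int_{\{d<s\}}|\nabla E|^2\ge cs .
\]
The set $\{d<s\}$ has measure at most $Cs$. H\"older's inequality now gives
$\|E\|_{L^r}\ge cs^{1+1/r}$ and $\|\nabla E\|_{L^r}\ge cs^{1/r}$. \qed

\appendix

\section{Properties of the conormal norms}

The identity $\partial_a=Z_a+n_aN$ holds in all of $\Omega$. If
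$\varphi\cdot n=0$ on $\Gamma$, it gives
\begin{equation}\label{tangent}
\varphi\cdot\nabla=\sum_{a=1}^3\varphi_aZ_a+\frac{\varphi\cdot n}{d}Z_4 .
\end{equation}
In particular $[Z_i,Z_l]=P_1$, and every derivative is conormal away from
$\Gamma$. The same identity shows that
\begin{equation}\label{conormal}
n\times\nabla,\qquad n\cdot\curl,\qquad \dv-\,n\cdot N\qquad
\text{are operators }P_1 .
\end{equation}
It also gives
\[
\partial_a\partial_cf=n_an_c\,n\cdot N\nabla f+P_1\nabla f,\qquad
\Delta f=n\cdot N\nabla f+P_1\nabla f,
\]
whence
\begin{equation}\label{second}
\partial_a\partial_cf=n_an_c\Delta f+P_1\nabla f .
\end{equation}
By induction on $j=|I|$,
\begin{equation}\label{commut}
\begin{gathered}
{}[Z^I,N]=P_{j-1}N+P_j,\qquad [Z^I,\nabla]=P_{j-1}\nabla,\\
[Z^I,\nabla^2]=P_{j-1}\nabla^2+P_{j-1}\nabla .
\end{gathered}
\end{equation}

In a product of total order $j\le2k$, at most one factor has order above $k$.
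Hence, for $j\le2k$ and for smooth $h$ with $h(t,x,0)=0$,
\begin{equation}\label{product}
\|f_1f_2\|_j\le C(|f_1|_k\|f_2\|_j+\|f_1\|_j|f_2|_k),\qquad
\|h(t,x,f)\|_j\le C(|f|_k)\|f\|_j .
\end{equation}

\begin{lemma}
Let $f$ be smooth.

(i) If $f=0$ on $\Gamma$, then
\begin{equation}\label{hardy}
\|f/d\|_j\le C(\|Nf\|_j+\|f\|_j),\qquad |f/d|_j\le C(|Nf|_j+|f|_j).
\end{equation}

(ii) One has
\begin{equation}\label{agmon}
|f|_j^2\le C\|f\|_{j+2}\big(\|f\|_{j+2}+\|\nabla f\|_{j+2}\big).
\end{equation}

(iii) With the weights \eqref{phic}, uniformly for small $c>0$,
\begin{align}
\sup_{d\ge c}|f|^2&\le C\sup_{c\le s\le1}\sum_{|I|\le2}
\int_\Omega\phi_s|Z^If|^2,\label{outer}\\
\sup_{d\le c}|f|^2&\le C\sum_{|I|\le2}
\int_\Omega\phi_c\big(|Z^If|^2+c^4|\nabla^2Z^If|^2\big).\label{inner}
\end{align}
\end{lemma}

\begin{proof}
Away from $\Gamma$, (i) is obvious, and (ii), (iii) follow from
$H^2\subset L^\infty$. Near $\Gamma$ we use normal coordinates $(y,d)$,
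$y\in\Gamma$. Then $N=-\partial_d$, and the conormal fields are generated by
$\partial_t$, $\partial_y$ and $d\partial_d$.

For (i), write $f/d=\int_0^1(\partial_df)(y,sd)\,ds$. The generators commute with
the dilation $d\mapsto sd$, which has norm at most $1$ on $L^\infty$ and at most
$s^{-1/2}$ on $L^2(dy\,dd)$.

Sobolev's inequality on $\Gamma$ gives, for every $d$,
\begin{equation}\label{slice}
\sup_y|f(y,d)|^2\le C\sum_{|I|\le2}\int_\Gamma|Z^If(y,d)|^2\,dy .
\end{equation}
For (ii), combine this with the one-dimensional inequality
$\sup|F|^2\le C\|F\|_{L^2}\|F\|_{H^1}$ and with \eqref{commut}. For
\eqref{inner}, combine \eqref{slice} with
\[
\sup_{[0,c]}|F|^2\le Cc^{-1}\int_0^c(|F|^2+c^4|F''|^2).
\]

For \eqref{outer}, dilate the layer $s\le d\le2s$ onto $\Gamma\times[1,2]$, and
use $H^2\subset L^\infty$ there. On this layer $\phi_s\ge1/(9s)$.
\end{proof}

\section{The problem with fixed coefficients}

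Theorem \ref{th-local} follows from the usual scheme for compressible viscous
fluids \cite{T}, applied in the variables $(\rho,u,B,\theta)$. For a given tangent
$u$, the density solves a transport equation that needs no boundary condition.
Once the coefficients and the terms of order at most one are frozen, $u$, $B$ and
$\theta$ solve three uncoupled linear parabolic problems. These satisfy the
complementing condition, because they come from the coercive forms in
\eqref{garding}. So the Schauder and $W^{2,1}_r$ estimates of Solonnikov \cite{So}
apply.

For $0<\gamma<1$, a contraction argument on a short interval gives a unique
solution with
\[
\nabla\rho\in C^{\gamma,\gamma/2},\qquad
(u,B,\theta)\in C^{2+\gamma,1+\gamma/2}.
\]
The function $\dv B$ solves the heat equation. On $\Gamma$ both $u\times B$ and
$\curl\tilde B$ are normal, so the normal component of the induction equation
gives $N\dv B=0$. Hence $\dv B=0$.

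For $s=\gamma,1+\gamma,\dots$, let $y_s(t)$ be the norm of $(u,B,\theta)$ in
$C^{s+2,s/2+1}$ and $z_s(t)$ the norm of $\nabla\rho$ in $C^{s,s/2}$, both on
$[t_0,t]\times\overline\Omega$. The Schauder and transport estimates give
\[
y_s\le C(1+z_s),\qquad z_s(t)^2\le C+C\int_{t_0}^ty_s^2 ,
\]
where $C$ depends on the data, on $\nu,\eta,\kappa$ and on the norms of the
preceding level. By Gronwall's inequality, regularity of every order propagates
from compatible data.

Under the hypotheses of the continuation statement, the parabolic problems have
Lipschitz coefficients and bounded right-hand sides. So $(u,B,\theta)$ is bounded
in $W^{2,1}_r$ up to $t_1$ for every $r<\infty$, and its gradient is H\"older
continuous. This bounds the constant $C$ at the level $s=\gamma$. By induction all
derivatives are bounded up to $t_1$, and the solution can be restarted there.

\end{document}
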